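\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\out}{out}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}

\title{Face numbers and the non-free part of the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murai and Novik proved that a connected normal pseudomanifold of dimension $d\ge3$ satisfies $g_2\ge\binom{d+2}{2}m$, where $m$ is the minimum number of generators of its fundamental group. Let $m^*$ be the number of generators that remain once all infinite cyclic free factors are discarded. We prove that every triangulated closed manifold of dimension $d\ge 3$ satisfies $g_2\ge\binom{d+2}{2}(m+c\,m^*)$, with a constant $c>0$ that does not depend on $d$. This is optimal up to the value of $c$. For arbitrary normal pseudomanifolds we show that the optimal correction term in each dimension has order $\sqrt{m^*}$. In particular, we settle the case of equality in dimension three.
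\end{abstract}

\section{Introduction}

By the lower bound theorem of Barnette \cite{Ba}, Kalai \cite{Ka}, and Fogelsanger \cite{Fo}, the number
$$g_2(\Delta)=f_1(\Delta)-(d+1)f_0(\Delta)+\binom{d+2}{2}$$
is non-negative for every connected normal pseudomanifold $\Delta$ of dimension $d\ge2$. Here $f_i$ counts the $i$-dimensional faces. Kalai conjectured that for $d\ge3$ each independent loop in a manifold raises this bound by $\binom{d+2}{2}$. Novik and Swartz \cite{NS} and Murai \cite{Mu} proved the version for the first Betti number. Murai and Novik \cite{MN} then proved the strongest form of the conjecture, for all connected normal pseudomanifolds of dimension $d\geq 3$:
\begin{equation}\label{kalai}
g_2(\Delta)\ge\binom{d+2}{2}m(\Delta),
\end{equation}
where $m(\Delta)$ is the minimum number of generators of $\pi_1(\Delta)$. They showed that for $d\ge4$ equality characterizes stacked manifolds, and they asked what happens for $d=3$.

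Stacked manifolds have free fundamental groups, so one may hope for a better bound when the group is not free. The results in this direction that we know of concern small triangulations. Walkup \cite{Wa} showed that $g_2\ge17$ for all $3$-manifolds other than the sphere and the two $2$-sphere bundles over the circle, and this was extended in \cite{LSS}. Pave\v si\'c \cite{Pa} bounded the number of vertices of manifolds with non-free fundamental group, and Lim \cite{Li} went beyond \eqref{kalai} for the $3$-torus. The goal of this paper is to find the order of the term that is missing from \eqref{kalai}.

Write $m(G)$ for the minimum number of generators of a group $G$. By Grushko's theorem,
\begin{equation}\label{grushko}
\pi_1(\Delta)=G_0*G_1*\cdots*G_n,
\end{equation}
where $G_0$ is free and $G_1,\dots,G_n$ are non-trivial, freely indecomposable, and not infinite cyclic. Moreover, $m(\Delta)=\sum_{i\ge0}m(G_i)$. We put
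$$m^*(\Delta)=m(G_1)+\cdots+m(G_n).$$
Thus $m^*(\Delta)=0$ exactly when $\pi_1(\Delta)$ is free, and $m^*(\Delta)=m(\Delta)$ exactly when $\ZZ$ is not a free factor. Our main result is the following.

\begin{theorem}\label{main1}
There is an absolute constant $c>0$ such that every triangulation $\Delta$ of a connected closed manifold (or, more generally, $\ZZ/2$-homology manifold) of dimension $d\ge3$ satisfies
$$g_2(\Delta)\ge\binom{d+2}{2}\big(m(\Delta)+c\,m^*(\Delta)\big).$$
\end{theorem}

In particular, Kalai's coefficient improves by the factor $1+c$ for all aspherical manifolds and all manifolds with finite fundamental group. Also, if $g_2$ is within a factor $1+\varepsilon$ of \eqref{kalai}, then $G_0$ has rank at least $(1-\varepsilon/c)m(\Delta)$. The constant given by our proof is very small, and we do not try to optimize it.

In the presence of singularities we obtain a smaller correction term. It suffices to answer the question of Murai and Novik.

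\begin{theorem}\label{main2}
Let $\Delta$ be a connected normal pseudomanifold of dimension $d\ge3$. Then
$$g_2(\Delta)\ge\binom{d+2}{2}m(\Delta)+\frac{\sqrt{m^*(\Delta)}}{6d}.$$
Moreover, for every $d\ge3$, equality holds in \eqref{kalai} if and only if $\Delta$ is a stacked manifold.
\end{theorem}

Both theorems have the right order of growth in $m^*$. In particular, Theorem \ref{main1} does not extend to pseudomanifolds.

\begin{theorem}\label{main3}
For each $d\ge3$ there are $d$-dimensional complexes of each of the following kinds for which $m^*=m$ is arbitrarily large:
\begin{itemize}
\item[(i)] triangulated closed manifolds with $g_2\le3\binom{d+2}{2}m$;
\item[(ii)] normal pseudomanifolds with isolated singularities and $g_2\le\binom{d+2}{2}(m+3\sqrt m)$.
\end{itemize}
\end{theorem}

As in \cite{MN}, we estimate $m(\Delta)$ by the $\mu$-numbers of Bagchi and Datta \cite{BD14}, which go back to \cite{BK}. The new point is to measure the loss in this estimate by the stresses of the vertex links, and then to show that $G_1,\dots,G_n$ are carried by the part of $\Delta$ where the loss occurs.

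Section 2 collects background material, and Section 3 contains the local estimates. We prove Theorem \ref{main2} in Section 4. Theorem \ref{main1} is proved in Section 5 for bounded $d$ and in Section 6 for large $d$. Section 7 gives the examples.

\section{Preliminaries}

Throughout, $d\ge3$. We abbreviate
$$D=\binom{d+2}{2}\qquad\text{and}\qquad s(\Delta)=g_2(\Delta)-D\,m(\Delta).$$
For a disconnected complex, $m$ and $m^*$ are summed over the components.

\subsection{Simplicial complexes}

We write $\lk(F)$ and $\st(F)$ for the link and the closed star of a face $F$, $V(\Delta)$ for the vertex set, $\Delta_W$ for the subcomplex induced on $W$, and $b_i$ for the Betti numbers. A \textbf{normal pseudomanifold} is a pure complex in which each face of codimension one lies in two facets and each face of larger codimension, including the empty one, has a connected link. It is a \textbf{homology manifold} if the link of every non-empty face has the $\ZZ/2$-homology of a sphere of the same dimension as that link. It is a \textbf{homology sphere} if this also holds for the empty face. A \textbf{missing face} is a minimal non-face, and a \textbf{missing facet} is a missing face of the same size as the facets.

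\textbf{Stacked manifolds} are built from boundaries of simplices by connected sums and handle additions along facets; those built without handles are the \textbf{stacked spheres}. The graph of a stacked sphere of dimension at least two is chordal, and its missing faces are edges and missing facets. We will also use two standard facts.

\begin{itemize}
\item[(F1)] A homology sphere of dimension at least two with a missing facet is a connected sum of two homology spheres. A homology manifold of dimension $d\ge3$ with a missing facet is a connected sum of two homology manifolds or arises from one by a handle addition (\cite{Wa}, \cite[Lemma 3.3]{BD08}). The number $g_2$ is additive under connected sums, and a handle raises it by $D$.
\item[(F2)] If an edge $uw$ of a homology sphere lies in no missing face, equivalently if $\lk(u)\cap\lk(w)=\lk(uw)$, then contracting it gives a homology sphere \cite[Proposition 2.3]{NN}.
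\end{itemize}

The next retriangulation goes back to Walkup \cite{Wa} and Swartz \cite{Sw}.

\begin{lemma}\label{split}
Let $\Delta$ be a normal $d$-pseudomanifold. Suppose that $\lk(v)$ is a homology sphere with a missing facet $U\notin\Delta$. Then there is a normal $d$-pseudomanifold $\Delta'$, homotopy equivalent to $\Delta$, with $g_2(\Delta')=g_2(\Delta)-1$. If $\Delta$ is a homology manifold, then so is $\Delta'$.
\end{lemma}

\begin{proof}
Write $\lk(v)$ as the connected sum of $L_1$ and $L_2$ along $U$, and replace $\st(v)$ with $(v_1*L_1)\cup(v_2*L_2)$. This adds one vertex and $d$ edges. The old and the new piece are contractible and meet the rest of $\Delta$ in $\lk(v)$, so the homotopy type does not change. The same argument applies to the link of each proper face of $U$. The link of $U$ consists of $v_1$ and $v_2$, the links of faces containing $v_i$ are links in $L_i$, and all other links are unchanged up to isomorphism.
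\end{proof}

\subsection{Rigidity}

Let $L$ be a graph whose vertices $a$ are placed at points $p_a\in\RR^k$. A \textbf{stress} is a function $\omega$ on the edges with $\sum_b\omega_{ab}(p_a-p_b)=0$ for all $a$. A function on the edges is orthogonal to all stresses if and only if it is \textbf{induced} by some $\xi:V(L)\to\RR^k$, that is, has the form $ab\mapsto\langle p_a-p_b,\xi_a-\xi_b\rangle$. The placement is \textbf{rigid} if every $\xi$ that induces zero comes from an infinitesimal isometry of $\RR^k$.

For a generic placement, let $\nu_k(L)$ be the dimension of the space of stresses, and let $r_k(L)=f_1(L)-\nu_k(L)$. This is the rank function of a matroid. We call $L$ \textbf{$k$-rigid} if it has $n\ge k$ vertices and its generic placements are rigid; equivalently, $r_k(L)=kn-\binom{k+1}{2}$. For the complete graph, $r_i(K_n)-r_{i-1}(K_n)=\max(n-i,0)$. We apply these notions to a complex through its graph, and we use the following results.

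\begin{itemize}
\item[(F3)] A normal $(k-1)$-pseudomanifold with $k\ge3$ is $k$-rigid, so $\nu_k=g_2$. If $k\ge4$ and $g_2=0$, then it is a stacked sphere \cite{Ka,Fo,BD08}.
\item[(F4)] A placement of a cone is rigid if and only if its projection from the apex is rigid, and $\nu_{k+1}(v*L)=\nu_k(L)$ \cite{Wh}. Two rigid placements in $\RR^k$ that share $k$ affinely independent vertices have a rigid union.
\end{itemize}

\subsection{The $\mu$-numbers}

Let $L$ be a graph or a complex, and let $W$ contain each of its vertices independently with probability $p$. We always write $q=1-p$. Define
$$\tau(L)=\int_0^1\big(\EE\,b_0(L_W)-1\big)\,dp,\qquad \delta(L)=\frac{f_0(L)}2-(d+1)-D\,\tau(L).$$
The $\mu$-numbers of a complex $\Gamma$ are averages over all orderings of its vertices. Generating the ordering by independent uniform labels in $[0,1]$ shows that $\mu_1-\mu_0=\sum_v\tau(\lk(v))$; see also \cite{CSS}. Hence \cite[Theorem 3.3]{MN} states that every simplicial complex $\Gamma$ satisfies
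\begin{equation}\label{mu}
m(\Gamma)\le b_0(\Gamma)+\sum_v\tau(\lk(v)).
\end{equation}
For a connected $d$-dimensional complex $\Delta$ this can be rewritten as
\begin{equation}\label{slack}
s(\Delta)\ge\sum_v\delta(\lk(v)).
\end{equation}

\section{The $\mu$-numbers and stresses}

Murai \cite{Mu} showed, in different notation, that $\delta(L)\ge0$ for $d$-rigid $L$. This section gives several quantitative versions of his inequality. The first one uses the bound on Betti numbers by annihilator numbers from \cite{CHH,MS}, together with Lee's description of stresses \cite{Le}.

\begin{lemma}\label{koszul}
If $L$ is a $d$-rigid graph with $n>d$ vertices, then $8d\,\delta(L)\ge\nu_d(L)-\nu_{2d}(L)$.
\end{lemma}

\begin{proof}
Let $R$ be the Stanley--Reisner ring of $L$ over $\RR$. Let $\theta_1$ be the sum of the variables, let $\theta_2,\dots,\theta_n$ be generic linear forms, and put $R(k)=R/(\theta_1,\dots,\theta_k)$. The dual of $R(k+1)_2$ consists of the symmetric matrices that are supported on the diagonal and the edges and that annihilate $\theta_1,\dots,\theta_{k+1}$. Its dimension is therefore $\nu_k=\nu_k(L)$, where $\nu_0=f_1(L)$. Let $\alpha_k$ be the dimension of the kernel of $\theta_{k+1}:R(k)_1\to R(k)_2$. Then $\alpha_0=0$ and
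$$\alpha_k=n-k-(\nu_{k-1}-\nu_k)\qquad\text{for }1\le k<n.$$
Rigidity gives $\alpha_1+\dots+\alpha_d=0$, so $\alpha_k=0$ for all $k\le d$.

Let $\beta_i(k)$ be the dimension of the Koszul homology $H_i(\theta_1,\dots,\theta_k;R)$ in degree $i+1$. The long exact sequence of Koszul homology gives $\beta_1(k+1)\le\beta_1(k)+\alpha_k$, and $\beta_i(k+1)\le\beta_i(k)+\beta_{i-1}(k)$ for $i\ge2$. Hence $\beta_i(n)\le\sum_{d<k<n}\binom{n-k-1}{i-1}\alpha_k$. By Hochster's formula, $\beta_i(n)=\sum_{|W|=i+1}(b_0(L_W)-1)$. It follows that
\begin{align*}
\EE\,b_0(L_W)-1&\le-q^n+\sum_{d<k<n}\alpha_kp^2q^{k-1}\\
&=(n-d)pq^d-q^d-\sum_{k>d}(\nu_{k-1}-\nu_k)p^2q^{k-1}.
\end{align*}
Integrating, we obtain
$$\delta(L)\ge\sum_{k>d}\frac{(d+1)(d+2)}{k(k+1)(k+2)}(\nu_{k-1}-\nu_k).$$
All terms are non-negative, and the fraction is at least $1/(8d)$ for $k\le2d$.
\end{proof}

Given an ordering of the vertices of a graph $L$ and a dimension $k$, define the \textbf{excess} of a vertex $a$ by $e_a=\nu_k(L_{\le a})-\nu_k(L_{<a})$. It is the dimension of the space obtained by restricting the stresses of $L_{\le a}$ to the edges at $a$. So $e_a$ is at most the number $\deg^-(a)$ of earlier neighbors of $a$, and it does not increase when we pass to a subgraph.

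\begin{lemma}\label{excess}
For every ordering and every $j\ge1$, $\nu_k(L)-\nu_{k+j}(L)\ge\sum_a\min(j,e_a)$.
\end{lemma}

\begin{proof}
Add generic coordinates $y_a\in\RR^j$. The left-hand side is the rank of the map $\omega\mapsto\big(\sum_b\omega_{ab}(y_a-y_b)\big)_a$ on the stresses in $\RR^k$. The $a$-component of this map vanishes on the stresses of $L_{<a}$. On those of $L_{\le a}$ it consists of $j$ generic linear functionals of the values on the edges at $a$, so it has rank $\min(j,e_a)$.
\end{proof}

Write $N[u]$ for the set consisting of $u$ and its neighbors.

\begin{lemma}\label{count}
Let $L$ be a $d$-rigid graph with $n>d$ vertices, and let $K,\gamma>0$.
\begin{itemize}
\item[(i)] At most $16\,\delta(L)+40dn/K$ vertices have degree greater than $K$.
\item[(ii)] At most $(16+6400/\gamma)\,\delta(L)$ vertices $u$ satisfy $\nu_d(L_{N[u]})\ge\gamma d^2$.
\end{itemize}
\end{lemma}

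\begin{proof}
Put $\delta=\delta(L)$ and take excesses in dimension $d$. By the last two lemmas, every ordering satisfies $\sum_a\min(d,e_a)\le8d\delta$.

Delete vertices of degree less than $20d$ one at a time, as long as possible, and let $Y$ be the set that remains. List $Y$ first and then the other vertices in reverse order of deletion, so that $\deg^-(a)<20d$ for $a\notin Y$. In a random ordering of $Y$, each $a\in Y$ has $\deg^-(a)\ge5d$ with probability at least $3/4$. Fix an ordering in which this holds for at least $3|Y|/4$ of them. The non-negative numbers $\deg^-(a)-e_a$, $a\in Y$, add up to $r_d(L_Y)\le d|Y|$, so at most $|Y|/4$ of them exceed $4d$. Thus $e_a\ge d$ for at least half of $Y$, and we get
$$|Y|\le16\delta,\qquad\sum_{a\notin Y}e_a\le160d\delta.$$
Part (i) follows, since at most $20dn$ edges have an endpoint outside $Y$.

For (ii), let $u\notin Y$ and let $H$ be the graph induced on the earlier neighbors of $u$. All excesses in $H$ are less than $20d$. So (F4) and Lemma \ref{excess}, with $k=d-1$ and $j=1$, give
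$$e_u\ge\nu_d(u*H)-\nu_d(H)=\nu_{d-1}(H)-\nu_d(H)\ge\frac{\nu_{d-1}(H)}{20d}=\frac{\nu_d(u*H)}{20d}.$$
Hence $\nu_d(L_{N[u]})\le20d\,e_u+\sum_ae_a$, where $a$ runs over the later neighbors of $u$. Summing over $u\notin Y$ yields $\sum_{u\notin Y}\nu_d(L_{N[u]})\le40d\cdot160d\delta$, which proves (ii).
\end{proof}

Stresses do not detect the difference between two triangulations of the $2$-sphere, so we need one more tool. Let $uw$ be an edge of a graph, and let $C$ be a set of $d-1$ common neighbors of $u$ and $w$. A \textbf{detour} for $uw$ is a path from $u$ to $w$ that has at least one interior vertex and avoids $C$.

\begin{lemma}\label{contract}
In this situation $\delta(L)\ge\delta(L/uw)$. If there is a detour with at most $\ell$ interior vertices, then
$$\delta(L)\ge\delta(L/uw)+D\int_0^1p^{\ell+1}q^d\,dp.$$
\end{lemma}

\begin{proof}
Condition on $W'=W\setminus\{u,w\}$, and let $i$ be the number of components of $L_{W'}$ that are adjacent to both $u$ and $w$. Going through the possible states of $u$ and $w$ shows that $\EE\,b_0(L_W)-\EE\,b_0((L/uw)_W)=pq(1-\EE\,i)$. We have $i\ge1$ whenever $W'$ meets $C$ or contains the interior of a detour. So $\EE\,i\ge1-q^{d-1}$, and $\EE\,i\ge1-q^{d-1}+q^{d-1}p^\ell$ if the detour exists. Since $D\int_0^1pq^d\,dp=1/2$, both claims follow.
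\end{proof}

The strict inequality $\delta(L)>0$ in the next lemma is known \cite{BDSS,Mu}. We need a bound that does not depend on the size of $L$.

\begin{lemma}\label{gap}
If a normal $(d-1)$-pseudomanifold $L$ is not a stacked sphere, then $\delta(L)\ge1/(8d)$.
\end{lemma}

\begin{proof}
If $\nu_d(L)>0$, apply Lemmas \ref{koszul} and \ref{excess}. Otherwise, by (F3), $d=3$ and $L$ is a $2$-sphere. We use induction on $f_0(L)$.

If $L$ is a connected sum of $L_1$ and $L_2$, then $\tau(L)=\tau(L_1)+\tau(L_2)+\int_0^1q^3\,dp$. Hence $\delta(L)=\delta(L_1)+\delta(L_2)$, and one of the summands is not stacked.

If not, then $L$ has at least six vertices and no missing triangle. Take any edge $uw$. If it has a detour with two interior vertices, then Lemma \ref{contract} gives $\delta(L)\ge10\int_0^1p^3q^3\,dp=1/14$. Otherwise the sphere $L/uw$ has no missing triangle either. It is therefore not stacked, and $\delta(L)\ge\delta(L/uw)\ge1/24$.
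\end{proof}

\section{Normal pseudomanifolds}

In this section we show that the non-free factors are carried by the vertices whose links are not stacked.

\smallskip\noindent\textit{Proof of Theorem \ref{main2}.}
The operation of Lemma \ref{split} lowers $s(\Delta)$ and preserves $\pi_1(\Delta)$, so we may assume that it does not apply. Then every $3$-cycle in a stacked vertex link bounds a triangle of $\Delta$. Let $B$ be the set of vertices whose links are not stacked spheres. By \eqref{slack} and Lemmas \ref{koszul} and \ref{gap}, $|B|\le8d\,s(\Delta)$.

Start with $\Delta_B$ and add the other vertices one at a time. Adding $v$ to $\Delta_W$ attaches a cone over $\lk(v)_W$. The graph of $\lk(v)_W$ is chordal and its $3$-cycles bound triangles of $\Delta_W$, so all its loops are null-homotopic in $\Delta_W$. By the Seifert--van Kampen theorem, the fundamental groups of the components that meet $\lk(v)_W$ are replaced by their free product with a free group. This does not change $m^*$. Therefore
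$$m^*(\Delta)=m^*(\Delta_B)\le f_1(\Delta_B)\le|B|^2/2\le32d^2s(\Delta)^2,$$
and the inequality follows.

If equality holds in \eqref{kalai}, then $m^*(\Delta)=0$. So $\pi_1(\Delta)$ is free and $g_2(\Delta)=D\,b_1(\Delta)$. For all $d\ge3$ this forces $\Delta$ to be a stacked manifold; see \cite[Theorem 5.3]{Mu} and \cite[Section 3]{MN}. Conversely, stacked manifolds attain equality by (F1).
\hfill$\square$

\section{Manifolds of a fixed dimension}

Here we prove Theorem \ref{main1} with a constant that depends on $d$. The main step is to show that in a vertex link without missing facets, a small set of vertices meets every triangle.

\begin{lemma}\label{hit}
For every $d$ and every integer $K\ge1$ there is a constant $C(d,K)$ with the following property. Let $L$ be a homology $(d-1)$-sphere with $n$ vertices that has no missing facets and is not the boundary of a simplex. Then some set $Z$ of at most $C(d,K)\,\delta(L)+40dn/K$ vertices meets every $2$-face of $L$.
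\end{lemma}

\begin{proof}
Let $Z_0$ be the set of vertices $u$ that have degree greater than $K$ or satisfy $\nu_d(L_{N[u]})>0$. Lemma \ref{count}, with $\gamma=d^{-2}$, bounds $|Z_0|$ as required.

We claim that a vertex $u\notin Z_0$ lies in no missing face $F$ with $|F|\ge3$. By assumption $|F|<d$, so $d\ge4$ and $\st(u)$ is $d$-rigid. If $|F|=3$, then $F\setminus u$ is an edge of $L_{N[u]}$ outside $\st(u)$, and this creates a stress. If $|F|\ge4$, then $d\ge5$ and $\lk(u)$ is stacked by (F3) and (F4). But $F\setminus u$ is a missing face of $\lk(u)$ that is neither an edge nor a missing facet. This proves the claim.

Next let $uww'$ be a $2$-face disjoint from $Z_0$. We claim that one of its edges has a detour with at most $K$ interior vertices, lying in the stars of $u,w,w'$.

Let $d\ge4$. If $\lk(uw)$ and $\lk(uw')$ both had only $d-1$ vertices, they would be boundaries of simplices, and then so would $\lk(u)$. This is impossible, because $L$ has no missing facets and is not the boundary of a simplex. So one of the two edges has $d$ common neighbors, and hence a detour with one interior vertex.

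Let $d=3$, and let $w'$ and $w''$ be the common neighbors of $u$ and $w$. Deleting the edge $uw$ from the cycle $\lk(w')$ leaves a path from $u$ to $w$. This path avoids $w''$, since otherwise $u,w,w',w''$ would span the boundary of a tetrahedron. So it is a detour.

Now choose a maximal family of $2$-faces disjoint from $Z_0$ that are pairwise disjoint and not joined by edges, and let $N$ be its size. Contract the edge found above in each of them, one after another. A contraction does not affect the stars of the vertices of the other chosen faces. So (F2) and Lemma \ref{contract} apply at each step, and we end with a homology sphere, for which $\delta\ge0$. Hence $\delta(L)\ge ND\int_0^1p^{K+1}q^d\,dp$. Let $Z$ consist of $Z_0$, the vertices of the chosen faces, and their neighbors. Then $|Z|\le|Z_0|+3(K+1)N$, and $Z$ meets every $2$-face by maximality.
\end{proof}

\begin{proposition}\label{fixed}
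For each $d\ge3$ there is a constant $C_d$ such that $m^*(\Delta)\le C_d\,s(\Delta)$ for all homology $d$-manifolds $\Delta$.
\end{proposition}

\begin{proof}
We use induction on $g_2(\Delta)$ and then on $f_0(\Delta)$. The statement is trivial for the boundary of a simplex. Both $m^*$ and $s$ are additive under connected sums and unchanged by handle additions. So by (F1) we may assume that $\Delta$ has no missing facets. Then no vertex link is the boundary of a simplex. If $U$ were a missing facet of $\lk(v)$, then $U\notin\Delta$, and Lemma \ref{split} would finish the induction step. Thus we may assume that all vertex links satisfy the hypotheses of Lemma \ref{hit}. In particular, none of them is stacked, and $f_0(\Delta)\le8d\,s(\Delta)$ by Lemma \ref{gap} and \eqref{slack}.

Take $K=480dD$, and let $Z_v\subseteq V(\lk(v))$ be given by Lemma \ref{hit}. Let $E$ be the set of all edges $uv$ with $u\in Z_v$. If $d=3$, also add to $E$ one edge from each $v$ to each component of $\lk(v)-Z_v$. If there are $t\ge2$ such components, each has at least three neighbors in $Z_v$, and planarity gives $3t\le2(t+|Z_v|)$. As $Z_v\neq\emptyset$, there are at most $2|Z_v|$ components in any case. So $|E|\le3\sum_v|Z_v|$ for all $d$.

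Call an edge \emph{spanned} if it is homotopic, relative to its endpoints, to a path in $E$. We claim that all edges are spanned. Let $uv$ be an edge with $u\notin Z_v$ and $v\notin Z_u$. Every edge of $\lk(uv)$ meets $Z_v$, since together with $u$ it forms a $2$-face of $\lk(v)$. Likewise it meets $Z_u$. If some vertex $w$ of $\lk(uv)$ lies in $Z_u\cap Z_v$, then the triangle $uvw$ shows that $uv$ is spanned. For $d\ge4$, every $2$-face of $\lk(uv)$ contains such a vertex.

For $d=3$, suppose that $a$ is a neighbor of $u$ in $\lk(v)-Z_v$ and that $va$ is spanned. If $a\in Z_u$, then $ua\in E$. If $a\notin Z_u$, then the neighbors of $a$ in $\lk(uv)$ lie in $Z_u\cap Z_v$. In both cases $uv$ is spanned. So the property propagates through each component of $\lk(v)-Z_v$, and the claim follows.

Consequently,
$$m(\Delta)\le|E|\le3C(d,K)\,s(\Delta)+\frac{240d}{K}f_1(\Delta)=3C(d,K)\,s(\Delta)+\frac{f_1(\Delta)}{2D}.$$
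Since $f_1(\Delta)\le D\,m(\Delta)+s(\Delta)+(d+1)f_0(\Delta)$ and $f_0(\Delta)\le8d\,s(\Delta)$, we conclude that $m(\Delta)\le C_d\,s(\Delta)$ for a suitable $C_d$.
\end{proof}

\section{Manifolds of large dimension}

In this section we complete the proof of Theorem \ref{main1}. The argument is modelled on the principle from metric geometry that a space whose balls have small volume must be thin \cite{Gu}, with the number of stresses in the role of area. Let $\Delta$ be a homology manifold of dimension $d\ge20000$, and put
$$k=d+1,\qquad j=\lfloor d/2000\rfloor,\qquad T=20j,\qquad h=\binom{j+1}{2}.$$

We work in the universal cover $\tilde\Delta$, on which $\pi_1(\Delta)$ acts. Let $X$ be its dual graph. For a non-empty face $F$, the facets containing $F$ form a connected subgraph $X_F$. This subgraph is a cycle if $|F|=k-2$; we call such cycles \textbf{cells}. The dual block complex of a homology manifold computes its homology \cite[\S64]{Mun}, and $H^1(\tilde\Delta;\ZZ/2)=0$. This gives the following fact, which is the only place in this section where the manifold hypothesis is needed.
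\begin{itemize}
\item[(F5)] A set of edges of $X$ that has an even number of edges in every cell is a cut, that is, the set of all edges between some set of facets and its complement.
\end{itemize}

We use the metric $\dist(x,y)=|x\setminus y|$ on facets. Let $B(x,t)$ be the closed ball of radius $t$ about $x$, and let $\Theta(x,t)$ be the graph of the complex that it generates. For $3\le t<k$, this complex is a union of stars of faces of $x$ of size $k-t$. So $B(x,t)$ is connected in $X$, and $\Theta(x,t)$ is $k$-rigid by (F3) and (F4).

Call a facet $x$ \textbf{heavy} if $\nu_k(\Theta(x,T))\ge h$, and \textbf{light} otherwise. Call an edge $uv$ \textbf{rich} if $\nu_k(\st(uv))\ge h/2$. Both notions are invariant under $\pi_1(\Delta)$, so they descend to $\Delta$. If $uv$ is rich and $L=\lk(v)$, then $\nu_d(L_{N[u]})\ge h/2$ by (F4). Since $h/d^2$ is bounded below by a positive absolute constant, Lemma \ref{count}(ii) and \eqref{slack} give an absolute constant $C$ such that
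\begin{equation}\label{rich}
\Delta\text{ has at most }C\,s(\Delta)\text{ rich edges.}
\end{equation}

\begin{lemma}\label{heavy}
Every heavy facet $x$ has a face $x'$ with $|x\setminus x'|\le12T$ all of whose edges are rich.
\end{lemma}

\begin{proof}
Place the vertices generically in $\RR^k$. Consider the faces $F\subset x$ with $T\le|x\setminus F|\le3T$, and let $M_F$ be the space of stresses of $\st(F)$. We claim that every stress of $\Theta(x,T)$ lies in $\sum_FM_F$.

Let $\varepsilon$ be a function on edges that is orthogonal to all $M_F$. On each $\st(F)$ it is induced by some $\xi^F$. Since $x$ is rigid, we can add infinitesimal isometries so that all $\xi^F$ agree on $x$. If $F\subset F'$, then $\xi^F-\xi^{F'}$ is an infinitesimal isometry on the rigid complex $\st(F')$. It vanishes on $x$, so it is zero.

For each vertex $a$ of $\Theta(x,T)$ choose $F_a$ of size $k-T$ with $a\in\st(F_a)$, and put $\xi_a=\xi^{F_a}_a$. An edge $ab$ of $\Theta(x,T)$ lies in some $\st(F)$ with $|F|=k-T$. At $a$ and $b$, the map $\xi$ agrees with $\xi^{F\cap F_a\cap F_b}$. Hence $\xi$ induces $\varepsilon$ on $\Theta(x,T)$, and the claim follows.

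We can therefore find $h$ linearly independent stresses $\omega_i\in M_{F_i}$. Let $x'$ consist of the vertices of $x$ that lie outside $F_i$ for at most $h/4$ indices $i$. Then $|x\setminus x'|\le12T$. Any edge of $x'$ lies in $F_i$ for at least $h/2$ indices, so it is rich.
\end{proof}

The next two lemmas show that $X$ resembles a tree near a light facet. For a set $Q$ of facets, $V(Q)$ denotes their union.

\begin{lemma}\label{gate}
Let $x$ be light, let $A$ be a $k$-rigid subgraph of $\Theta(x,T)$, and let $Q\subseteq B(x,T-3)$ be connected in $X$. Suppose that every facet in $Q$ has at least $\rho\ge j+3$ vertices outside $V(A)$. Then $|V(Q)\cap V(A)|\le k-\rho+j+3$.
\end{lemma}

\begin{proof}
Let $\hat Q$ be the graph of the union of the stars $\st(F)$, where $F$ runs over the $(k-3)$-subsets of the facets in $Q$. Then $\hat Q\subseteq\Theta(x,T)$. Put $S=V(\hat Q)\cap V(A)$ and $\ell=k-\rho+3$. Place $S$ generically in an $\ell$-dimensional affine subspace $\Pi$ of $\RR^k$, and place the other vertices generically in $\RR^k$.

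This placement of $\hat Q$ is rigid. Indeed, each facet in $Q$ has at most $\ell-3$ vertices in $\Pi$, so it is affinely independent. Each $F$ has at least $k-\ell$ vertices outside $\Pi$, so $F$ and $\Pi$ affinely span $\RR^k$. Projecting from $F$ therefore sends the $2$-sphere $\lk(F)$ to a generic placement in dimension three. By (F3) and (F4), each $\st(F)$ is rigid. These stars are glued along the facets in the connected set $Q$, so their union is rigid.

Choose a spanning subgraph $H$ of $\hat Q$ that is rigid and has no stress in this placement. It has the same two properties generically. Since $H_S$ lies in $\Pi$ and has no stress, it has at most $r_\ell(K_S)$ edges. Thus $H\cup A$ has at least $r_k(H)+r_k(A)-r_\ell(K_S)$ edges. In the generic rigidity matroid both $H$ and $A$ span $K_S$, so $r_k(H\cup A)\le r_k(H)+r_k(A)-r_k(K_S)$. Consequently,
$$h>\nu_k(H\cup A)\ge r_k(K_S)-r_\ell(K_S)=\sum_{i=\ell+1}^k\max(|S|-i,0).$$
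As $k\ge\ell+j$, this forces $|S|\le\ell+j$.
\end{proof}

For a set $P$ of facets, let $\partial P$ be the set of facets outside $P$ that are adjacent in $X$ to a facet in $P$. In the next two lemmas, $G$ is one of the factors $G_1,\dots,G_n$ in \eqref{grushko}.

\begin{lemma}\label{pocket}
If $x$ is light, then there is a set of facets $P\supseteq B(x,16j)$ such that $\partial P$ is non-empty and has diameter at most $4j$, and $gP$ is disjoint from $P\cup\partial P$ for all $g\in G\setminus\{1\}$.
\end{lemma}

\begin{proof}
Put $A=\Theta(x,16j)$, and for a facet $w$ let $\out(w)=|w\setminus V(A)|$. Suppose that $w\in B(x,T)$ and $\out(w)<2j$. Apply Lemma \ref{gate} to the complete graph on $w$ and to $Q=B(x,16j)$. It shows that $w$ is within distance $3j+2$ of $Q$. Let $N$ be the component of $x$ in the subgraph of $X$ induced by the facets with $\out<2j$. By induction along paths,
$$B(x,16j)\subseteq N\subseteq B(x,19j+2).$$

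We first construct $P$. A non-trivial deck transformation moves $x$ to a facet disjoint from $x$. Since $2T+2<k$, the translates $gN$, $g\in G$, are at pairwise distance greater than $2$. So no cell meets two of them. Form a graph $\mathcal T$ whose nodes are these translates and the components of the complement of their union in $X$, with two nodes adjacent if an edge of $X$ joins them. The edges of $X$ between two given nodes occur an even number of times in each cell, so by (F5) they form a cut. Hence no edge of $\mathcal T$ lies in a cycle, and $\mathcal T$ is a tree.

The group $G$ acts on $\mathcal T$ without inversions. The nodes $gN$, and hence all edges, have trivial stabilizers. Since $G$ is freely indecomposable and not infinite cyclic, it fixes a node $U_0$ \cite{Se}, and $U_0$ is not a translate of $N$. Let $P$ be the union of $N$ and the nodes that $N$ separates from $U_0$. All nodes $gN$ have the same distance from $U_0$ in $\mathcal T$, and $\partial P$ lies in a node that is closer to $U_0$. This gives the required disjointness.

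It remains to bound the diameter of $\partial P$. Both $P$ and its complement are connected, so the edges between them form a minimal cut. Let $Q$ be the union of the cells that contain an edge of this cut. As in \cite{Ti}, $Q$ is connected: by (F5), the edges of the cut that lie in one component of $Q$ already form a cut. Each facet in $\partial P$ is adjacent to $N$, so it has $\out=2j$. Each facet in $Q$ is within distance $2$ of $\partial P$, so it has $\out\ge2j-2$ and lies in $B(x,T-3)$. Lemma \ref{gate} now gives $|V(Q)\cap V(A)|\le k-j+5$. Every facet in $\partial P$ has $k-2j$ vertices in this set. So any two of them are at distance at most $3j+5\le4j$.
\end{proof}

Let $\mathcal R$ be the graph on the facets of $\tilde\Delta$ in which $x$ and $y$ are adjacent if $\dist(x,y)\le4j$. Denote its path metric by $\lambda$.

\begin{lemma}\label{paths}
Let $g_1,\dots,g_t$ be non-trivial elements that generate $G$. There is a facet $x_0$ that is joined to each $g_ix_0$ by a path of heavy facets in $\mathcal R$.
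\end{lemma}

\begin{proof}
Choose $x_0$ so as to minimize $\sum_i\lambda(x_0,g_ix_0)$. Suppose that a light facet $x$ lies on a shortest path from $x_0$ to some $g_ix_0$. Take $P$ as in Lemma \ref{pocket} and fix $y\in\partial P$.

Suppose that $a\in P$ and $b\notin P$ are adjacent in $\mathcal R$. A path from $a$ to $b$ in $X_{a\cap b}$ meets $\partial P$ in a facet that is within distance $4j$ of $a$, $b$, and $y$. Hence $\lambda(a,y)\le2$ and $\lambda(b,y)\le2$. It follows that
\begin{equation}\label{through}
\lambda(w,w')\ge\lambda(w,y)+\lambda(y,w')-3\qquad\text{for all }w\in P,\ w'\notin P.
\end{equation}

Suppose that $x_0\in gP$ for some $g\in G$, and put $y'=gy$. Applying \eqref{through} to $gP$ and then to $g_igP$ gives
$$\lambda(x_0,g_ix_0)\ge2\lambda(x_0,y')+\lambda(y',g_iy')-6\qquad\text{for all }i.$$
The choice of $x_0$ then implies $\lambda(x_0,y')\le3$. Thus any $G$-translate of $x_0$ that lies in $P$ is within $\lambda$-distance $3$ of $y$.

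Let $z$ and $z'$ be the ends of our shortest path. At most one of them is in $P$. For an end $z\notin P$, inequality \eqref{through} gives $\lambda(z,x)\ge\lambda(z,y)+\lambda(x,y)-3$. For an end $z\in P$ we have $\lambda(z,x)\ge\lambda(x,y)-3\ge\lambda(z,y)+\lambda(x,y)-6$. Therefore
$$\lambda(z,z')=\lambda(z,x)+\lambda(x,z')\ge\lambda(z,z')+2\lambda(x,y)-9.$$
So $\lambda(x,y)\le4$, and $y\in B(x,16j)\subseteq P$. This is a contradiction.
\end{proof}

The last lemma bounds the number of generators carried by a family of large faces. Such a family need not have connected links, so we first pull it apart at its weak points.

\begin{lemma}\label{thick}
Let $b$ be a positive integer, and let $\Gamma$ be a complex generated by a finite family $\mathcal F$ of faces, each with more than $4b$ vertices. Then there are a complex $\hat\Gamma$, generated by faces $\hat F$ for $F\in\mathcal F$, and a simplicial map $\hat\Gamma\to\Gamma$ that sends each $\hat F$ bijectively onto $F$, such that
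\begin{itemize}
\item[(i)] $|\hat F\cap\hat F'|=|F\cap F'|$ whenever $|F\cap F'|>b$, and
\item[(ii)] $m(\hat\Gamma)\le101f_1(\Gamma)/b^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the members of $\mathcal F$ containing a vertex $v$ can be divided into two non-empty subfamilies whose unions share fewer than $b$ vertices other than $v$. Then replace $v$ with two vertices, one for each subfamily. This does not increase $f_1-bf_0$, and it never separates two members that share more than $b$ vertices. Repeat as long as possible. The process stops, since $f_0\le\sum|F|$, and the resulting complex $\hat\Gamma$ satisfies (i). All its degrees are at least $4b$, so
$$f_0(\hat\Gamma)\le f_1(\hat\Gamma)/(2b),\qquad f_1(\hat\Gamma)\le2f_1(\Gamma),\qquad b_0(\hat\Gamma)\le f_1(\hat\Gamma)/(8b^2).$$
By \eqref{mu}, it suffices to show that each vertex link $L$ of $\hat\Gamma$ satisfies $\tau(L)\le25n/b^2$, where $n=f_0(L)$.

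The complex $L$ is generated by a family of faces of size at least $4b$, which we call \emph{members}. However the members are divided into two non-empty subfamilies, their unions share at least $b$ vertices. Greedily choose disjoint faces $S_1,\dots,S_N$ of size $b$, each inside a member, until every member has fewer than $b$ uncovered vertices. Then $1\le N\le n/b$.

Given $W$, call $S_i$ and $S_{i'}$ linked if some component of $L_W$ meets both. Let $\kappa(W)$ be the number of classes of the equivalence relation that this generates. It does not increase as $W$ grows, and at most $\kappa(W)$ components of $L_W$ contain a covered vertex. Every uncovered vertex has at least $3b$ covered neighbors. Hence
\begin{equation}\label{classes}
\EE\,b_0(L_W)\le\EE\,\kappa(W)+npq^{3b}.
\end{equation}

Suppose that $\kappa(W)\ge2$. Let $A$ be the union of the sets $S_i$ in one class, and let $A'$ be the union of the others. Let $\mathcal F_1$ and $\mathcal F_2$ consist of the members that have at least $b$ vertices in $A$ and in $A'$, respectively. These subfamilies are non-empty, and every member is in at least one of them. Whether or not they overlap, at least $b$ vertices lie both in a member of $\mathcal F_1$ and in a member of $\mathcal F_2$.

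Add to $W$ three independent random sets of density $1/b$. With probability at least $(1-1/e)^3>1/4$, the first set contains such a vertex $a$, the second contains a vertex of $A$ in a member through $a$, and the third contains a vertex of $A'$ in a member through $a$. In that event our class merges with another one. The number of classes drops by at least half the number of classes that merge. So this step multiplies the expectation of $\kappa-1$ by at most $7/8$.

Iterating, we get $\EE\,\kappa(W)-1\le N(7/8)^i$ for $p\ge3i/b$. Integrating \eqref{classes} now gives $\tau(L)\le24N/b+n/b^2\le25n/b^2$.
\end{proof}

\smallskip\noindent\textit{Proof of Theorem \ref{main1}.}
By Proposition \ref{fixed}, we may assume that $d\ge20000$. For each heavy facet $x$ of $\Delta$ choose $x'$ as in Lemma \ref{heavy}, and let $\Gamma\subseteq\Delta$ be generated by these faces. Then $f_1(\Gamma)\le C\,s(\Delta)$ by \eqref{rich}. Apply Lemma \ref{thick} with $b=\lfloor d/10\rfloor$, which is possible since $|x'|\ge k-12T>4b$.

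Lift the faces $x'$ equivariantly to $\tilde\Delta$. If two heavy facets $x$ and $y$ are adjacent in $\mathcal R$, then $|x'\cap y'|\ge k-24T-4j>b$. By Lemma \ref{thick}(i), the corresponding faces of $\hat\Gamma$ still share all these vertices. So the paths of Lemma \ref{paths} give loops in $\hat\Gamma$, with a common base point, whose images in $\Delta$ represent $g_1,\dots,g_t$. Hence each of $G_1,\dots,G_n$ has a conjugate in the image of the fundamental group of some component of $\hat\Gamma$.

By the Kurosh subgroup theorem \cite{Se}, a subgroup of $\pi_1(\Delta)$ that contains conjugates of the $G_i$ with $i\in I$ has a free factor isomorphic to the free product of these groups. By Grushko's theorem, it needs at least $\sum_{i\in I}m(G_i)$ generators. Therefore
$$m^*(\Delta)\le m(\hat\Gamma)\le101\,C\,s(\Delta)/b^2.$$
Since $b^2/D$ is bounded below by a positive absolute constant, the theorem follows.
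\hfill$\square$

\section{Examples}

We now prove Theorem \ref{main3}. For every $N\equiv7\pmod{12}$ there is a triangulated closed orientable surface $\Sigma$ whose graph is $K_N$ \cite{Ri}. Its fundamental group is freely indecomposable, and $m(\Sigma)=(N-3)(N-4)/6$.

\smallskip\noindent\textit{Proof of (i).}
Let $\Delta$ be the staircase triangulation of the product of $\Sigma$ with the boundary of the $(d-1)$-simplex. Its fundamental group is $\pi_1(\Sigma)$ if $d\ge4$ and $\pi_1(\Sigma)\times\ZZ$ if $d=3$. So $m^*(\Delta)=m(\Delta)\ge m(\Sigma)$. The edges of $\Delta$ are comparable pairs in the product of two chains with $N$ and $d$ elements. Hence $g_2(\Delta)\le f_1(\Delta)\le\binom{N+1}{2}\binom{d+1}{2}$, which is less than $3D\,m(\Sigma)$ for large $N$.
\hfill$\square$

\smallskip\noindent\textit{Proof of (ii).}
The construction is a relative of the vertex folding of Basak and Swartz \cite{BS}. For each triangle $t$ of $\Sigma$ we build a stacked $(d+1)$-ball $B_t$. Start with a simplex whose vertices are those of $t$ and $d-1$ auxiliary ones. For each edge $e$ of $t$, begin at the $d$-face that omits the third vertex of $t$ and stack $d-1$ times, each time trading one auxiliary vertex for a new vertex. We arrive at a boundary facet $F_{t,e}$ that consists of $e$ and $d-1$ new vertices.

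For the two triangles $t,t'$ that contain $e$, identify $F_{t,e}$ with $F_{t',e}$ by a bijection fixing $e$, and call the resulting face $F_e$. Two balls now meet in a face $F_e$, in a vertex of $\Sigma$, or not at all. Let $\Delta$ be the union of the spheres $\partial B_t$ with the facets $F_e$ removed.

The link of a vertex of $\Sigma$ in $\Delta$ is a cyclic chain of $(d-1)$-spheres glued along removed facets. The link of any other non-empty face is a sphere, since it is a link in one $\partial B_t$ or a connected sum of two such links. So $\Delta$ is a normal pseudomanifold with isolated singularities. It has the same $2$-skeleton as $\bigcup_tB_t$, which is homotopy equivalent to $\Sigma$ by the nerve theorem. Hence $m^*(\Delta)=m(\Delta)=m(\Sigma)$; call this number $m$.

The quantity $f_1-(d+1)f_0$ equals $-D$ for each $\partial B_t$ and also for each simplex $F_e$. Adding over all $t$ and subtracting over all $e$ counts every vertex and edge of $\Delta$ once, except that the $N$ vertices of $\Sigma$ are not counted. Since $f_1(\Sigma)-f_2(\Sigma)=N-2+m$, we obtain
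$$g_2(\Delta)=D(N-2+m)-(d+1)N+D=Dm+\binom{d+1}{2}N-D.$$
Finally $N\le\sqrt{6m}+4$, so $g_2(\Delta)\le D(m+3\sqrt m)$ for large $N$.
\hfill$\square$

\medskip
Two questions remain open. One is the best constant in Theorem \ref{main1}, which is at most $2$ by Theorem \ref{main3}(i). The other is the dependence on $d$ of the coefficient of $\sqrt{m^*}$ in Theorem \ref{main2}, which we have only placed between $1/(6d)$ and $3\binom{d+2}{2}$.

\end{document}
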